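\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The Hermite-Joubert problem by descent]{The Hermite-Joubert problem and an elementary proof of the Brassil-Reichstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen proved that Hermite's theorem has no analogue in degree $n$ when $n$ is a sum of three distinct powers of $3$, as Brassil and Reichstein had conjectured. We give a short proof that replaces his Diophantine approximation, heights and computations by a congruence obtained from unique factorization in the Eisenstein integers. We also recover his result over finitely generated base fields.
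\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This note concerns the characteristic $0$ case of the Hermite-Joubert problem:

\begin{question}\label{q:HJ}
Fix $n\geq 5$. Does every degree $n$ extension $E/F$ of fields of characteristic $0$ contain some $\delta\neq 0$ with $\Tr_{E/F}(\delta)=\Tr_{E/F}(\delta^3)=0$?
\end{question}

Hermite \cite{Her61} produced such an element for $n=5$, and Joubert \cite{Jou67} for $n=6$; see \cite{Cor87,Kra06,BR18} for later treatments. Reichstein \cite{Rei99} found counterexamples when $n$ is a power of $3$ or a sum of two distinct powers of $3$. For sums of three distinct powers, Brassil and Reichstein \cite{BR17} reduced the construction of a counterexample to a Diophantine conjecture. Nguyen \cite{Ngu17} proved that conjecture, and with it:

\begin{theorem}[Nguyen]\label{thm:main 1}
Let $k_1>k_2>k_3\geq 0$ be integers. The answer to Question~\ref{q:HJ} is ``no'' for $n=3^{k_1}+3^{k_2}+3^{k_3}$.
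\end{theorem}

Our purpose is to give an elementary proof of this theorem, in the stronger form conjectured in \cite[Conjecture~14.1]{BR17} and established in \cite{Ngu17} (Theorem~\ref{thm:precise 1} below).

Nguyen's proof, the only earlier one known to us, takes place on the elliptic curve $y^2=x^3-48$. It uses Selmer's determination of the Mordell-Weil group \cite{Sel51}, an effective irrationality measure of Bennett \cite{Ben97}, Silverman's comparison of heights \cite{Sil90} and a numerical bound for a canonical height, and it ends with a table of twelve remaining cases. We need none of these. The new ingredient is that a solution of $x^3+y^3=3^kz^3$ with $k\geq1$, $\gcd(x,y)=1$ and $3\nmid z$ satisfies
\[
xy\equiv 3^e-1\pmod{3^{e+1}},\qquad e=(2k-1)/3.
\]
In our situation $x$ divides $3^k-1$. For $k>2$ the congruence makes both $x$ and its complementary divisor too large, and for $k=2$ it leads to a contradiction modulo $8$.

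The divisibility $x\mid 3^k-1$ and the factorization \eqref{eq:alpha beta} are taken from \cite{Ngu17}. The congruence is proved by following the product $xy$ through the classical descent for sums of two cubes, which goes back to Euler and Legendre (see \cite[Chapter~XIII]{HW79} and \cite[Section~6.4]{Coh07}). Pairing a divisor in a known residue class with its complement is also a familiar device; compare \cite{Len84}.

The second theorem of \cite{Ngu17} was proved there by means of the Mordell-Lang conjecture for semi-abelian varieties. In Section~\ref{sec:proof 2} we deduce it from our proof of the first and the finiteness theorem for unit equations.

\begin{theorem}[Nguyen]\label{thm:main 2}
Fix a finitely generated extension $F_0$ of $\Q$. Apart from finitely many values of $(k_1-k_3,k_2-k_3)$, Theorem~\ref{thm:main 1} remains true when the field $F$ in Question~\ref{q:HJ} is required to contain $F_0$.
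\end{theorem}

\section{Proof of Theorem~\ref{thm:main 1}}\label{sec:proof 1}
From now on $n=3^{k_1}+3^{k_2}+3^{k_3}$ with $k_1>k_2>k_3\geq 0$. Given a field $F_0$ of characteristic $0$ and independent variables $x_1,\ldots,x_n$, let $F_n$ be the field of symmetric functions in $F_0(x_1,\ldots,x_n)$ and let $E_n=F_n(x_1)$. Thus $E_n/F_n$ is the general extension of degree $n$ over $F_0$. Theorem~\ref{thm:main 1} follows by taking $F'=F_n$ in the next statement.

\begin{theorem}\label{thm:precise 1}
Let $F_0=\Q$, let $F'/F_n$ be a finite extension whose degree is not divisible by $3$, and put $E'=F'\otimes_{F_n}E_n$. Then
\begin{equation}\label{eq:star}
\delta\in E'\ \text{ and }\ \Tr_{E'/F'}(\delta)=\Tr_{E'/F'}(\delta^3)=0\quad\Longrightarrow\quad\delta=0.
\end{equation}
\end{theorem}

The link with arithmetic is the system $\sum_i 3^{k_i}Y_i=\sum_i 3^{k_i}Y_i^3=0$. Eliminating $Y_3$ leaves the binary cubic form
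\[
g_{a,b}=(3^aY_1+3^bY_2)^3-3^aY_1^3-3^bY_2^3,\qquad a=k_1-k_3,\quad b=k_2-k_3.
\]
Like Nguyen, we start from the following reduction \cite[Theorem~1.4 and Remark~11.3]{BR17}. To keep the note self-contained, we include a direct proof at the end of this section.

\begin{proposition}[Brassil-Reichstein]\label{prop:reduction}
If $g_{a,b}$ has no zero in $\bP^1(F_0)$, then \eqref{eq:star} holds for every finite extension $F'/F_n$ of degree prime to $3$.
\end{proposition}

The Diophantine statement that we shall prove is:

\begin{theorem}\label{thm:equation}
Let $k\geq 1$ be an integer and let $w$ be an odd multiple of $3$. Then no point $[x:y]\in\bP^1(\Q)$ satisfies
\begin{equation}\label{eq:main}
x^3+y^3=3^k(wx+y)^3.
\end{equation}
\end{theorem}

Theorem~\ref{thm:precise 1} results from Proposition~\ref{prop:reduction} and the following consequence of Theorem~\ref{thm:equation}.

\begin{corollary}\label{cor:irreducible}
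For integers $a>b>0$, the form $g_{a,b}$ has no zero in $\bP^1(\Q)$.
\end{corollary}

\begin{proof}
Put $d=a-b$. A zero $[x:Y]$, written with coprime integers, satisfies
\[
3^dx^3+Y^3=9^b(3^dx+Y)^3.
\]
Hence $3\mid Y$ and $3\nmid x$. Let $c\leq\infty$ be the $3$-adic valuation of $Y$. If $d\neq 3c$, the left side has valuation $\min(d,3c)$, while the right side has the larger valuation $2b+3\min(d,c)$ or more. So $d=3c$, and the substitution $Y=3^cy$ gives \eqref{eq:main} with $k=2b$ and $w=9^c$.
\end{proof}

Theorem~\ref{thm:equation} rests on the congruence announced in the introduction.

\begin{proposition}\label{prop:descent}
Let $k\geq 1$, and let $x,y,z$ be integers with
\[
x^3+y^3=3^kz^3,\qquad \gcd(x,y)=1,\qquad 3\nmid z.
\]
Then $e=(2k-1)/3$ is an integer and $xy\equiv 3^e-1\pmod{3^{e+1}}$.
\end{proposition}

\begin{proof}
Reducing modulo $3$ gives $x+y=3s$ with $s\in\Z$, and so $xy\equiv-1\pmod 3$. The equation becomes $9s(3s^2-xy)=3^kz^3$. The factor $3s^2-xy$ is prime to $s$ and congruent to $1$ modulo $3$. Therefore $k\geq 2$, and there are integers $\alpha,\beta$ with
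\begin{equation}\label{eq:alpha beta}
s=3^{k-2}\alpha^3,\qquad xy=3s^2-\beta^3,\qquad 3\nmid\alpha,\qquad \beta\equiv1\pmod 3.
\end{equation}
If $k=2$, then $xy\equiv 3-1\pmod 9$, as required. We let $k\geq 3$, so that $3\mid s$, and argue by induction on $k$.

Let $\omega=(-1+\sqrt{-3})/2$. The element $\xi=x-s+s\omega$ of $\Z[\omega]$ has norm $x^2-3sx+3s^2=\beta^3$. It is prime to $\bar\xi$, since $\xi-\bar\xi=s\sqrt{-3}$ and $\gcd(\beta,3s)=1$. By unique factorization, $\xi=\omega^j(P\omega-Q)^3$ for some integers $j,P,Q$. Both $\xi$ and $(P\omega-Q)^3$ are congruent modulo $3$ to rational integers prime to $3$, which forces $\omega^j=1$. Put $R=P+Q$. Comparing coefficients of $\omega$, and then norms, we find
\begin{equation}\label{eq:PQR}
s=3PQR,\qquad \beta=R^2-PQ.
\end{equation}

Since $\gcd(s,\beta)=1$, the integers $P,Q,R$ are pairwise coprime. Their product is $3^{k-3}\alpha^3$. From $\beta\equiv(P-Q)^2\pmod 3$ we get $P\not\equiv Q\pmod 3$, so $3\mid PQR$ and $k\geq4$. Multiplying $P\omega-Q$ by $\omega$ permutes $P,Q,-R$ cyclically, so we may assume that $3\mid R$. Then $P=p^3$, $Q=q^3$ and $R=3^{k-3}r^3$, where
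\[
p^3+q^3=3^{k-3}r^3,\qquad \gcd(p,q)=1,\qquad 3\nmid r.
\]
By induction, $e-2$ is a positive integer and $pq\equiv 3^{e-2}-1\pmod{3^{e-1}}$.

For $i\geq1$, the congruence $t\equiv 3^i-1\pmod{3^{i+1}}$ implies $t^3\equiv 3^{i+1}-1\pmod{3^{i+2}}$. Applying this twice gives $(pq)^9\equiv 3^e-1\pmod{3^{e+1}}$. On the other hand, by \eqref{eq:alpha beta} and \eqref{eq:PQR},
\[
xy=27(PQR)^2+(PQ-R^2)^3\equiv (pq)^9\pmod{R^2}.
\]
The $3$-adic valuation of $R^2$ is $2k-6=3e-5$, which is at least $e+1$ because $e\geq3$. This completes the induction.
\end{proof}

For example, $919^3+(-271)^3=3^5\cdot146^3$ descends to $1^3+2^3=3^2$, and indeed $-919\cdot271\equiv 26\pmod{81}$.

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
Suppose that coprime integers $x,y$ satisfy \eqref{eq:main}, and put $z=wx+y$. As $3\mid x+y$ and $3\mid w$, none of $x,y,z$ is divisible by $3$, so Proposition~\ref{prop:descent} applies. Reducing \eqref{eq:main} modulo $x$ shows that $x\mid(3^k-1)y^3$. Hence
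\[
xx'=3^k-1\qquad\text{for some }x'\in\Z.
\]

Suppose first that $k>2$, so that $e+1\leq k-1$. By \eqref{eq:alpha beta} we have $y\equiv -x\pmod{3^{e+1}}$. The proposition and the relation $xx'\equiv-1\pmod{3^{e+1}}$ now give
\[
x^2\equiv 1-3^e,\qquad x'^2\equiv 1+3^e\pmod{3^{e+1}}.
\]
Thus each of $x,x'$ is congruent to $\pm1$ modulo $3^e$, and neither is equal to $\pm1$. It follows that
\[
3^k>xx'\geq(3^e-1)^2>3^{2e-1}.
\]
So $k\geq 2e=(4k-2)/3$, contrary to $k>2$.

Now let $k=2$. Then $x\mid 8$ and $xy\equiv2\pmod 9$. Equation \eqref{eq:main} gives $x^3\equiv(2y)^3\pmod{27}$, whence $x\equiv 2y\pmod 9$ and $x^2\equiv 2xy\equiv4\pmod 9$. Among the divisors of $8$ this leaves only $x=\pm2$. Then $y$ and $z$ are odd, and reducing $x^3+y^3=9z^3$ modulo $8$ gives $y\equiv z\pmod 8$. This is impossible, since $z-y=\pm2w$ and $w$ is odd.
\end{proof}

It remains to give the promised proof of the Brassil-Reichstein reduction. It is a leading-term argument of the kind used in Springer's theorem on quadratic forms over valued fields.

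\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $K=F_0(u,t)$ be the field of rational functions in variables $u_1,\ldots,u_n$ and $t_{ij}$ ($1\leq i\leq3$, $1\leq j\leq k_i$). Let $M_i\subset\overline K$ be the set of the $3^{k_i}$ monomials $\prod_j t_{ij}^{d_j/3}$ with $d_j\in\{0,1,2\}$. These three sets give a basis of the \'etale $K$-algebra $\cA=\prod_i K(M_i)$. Let $\theta\in\cA$ have coordinates $u_1,\ldots,u_n$ in this basis. Its images under the $n$ homomorphisms $\cA\to\overline K$ are independent linear forms in $u$ over $\overline{F_0(t)}$. They are therefore algebraically independent over $F_0$, and we may take them to be $x_1,\ldots,x_n$. Then $F_n\subset K$ and $K\otimes_{F_n}E_n\cong K[\theta]=\cA$. One of the field factors $K'$ of $K\otimes_{F_n}F'$ has degree prime to $3$ over $K$. If \eqref{eq:star} fails, we obtain a nonzero $\delta\in K'\otimes_K\cA$ with $\Tr(\delta)=\Tr(\delta^3)=0$.

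Let $\nu\colon K^*\to\R$ be a valuation, trivial on $F_0(u)$, for which the $\nu(t_{ij})$ are linearly independent over $\Q$. Its residue field is $F_0(u)$. In residue characteristic $0$, the degree $[K':K]$ is the sum, over all extensions of $\nu$ to $K'$, of ramification index times residue degree (see \cite[Section~3.3]{EP05}). Choose an extension for which both numbers are prime to $3$, and prolong it to $\overline K\supset K'$. The elements of $M_1\cup M_2\cup M_3$ have distinct values in $\frac13\nu(K^*)/\nu(K^*)$, so their values remain distinct modulo $\nu(K'^*)$. Consequently $K'\otimes_K\cA=\prod_iK'(M_i)$, and for $\eta=\sum_{\mu\in M_i}c_\mu\mu$ with $c_\mu\in K'$ we have
\begin{equation}\label{eq:trace}
\nu(\eta)=\min_\mu\nu(c_\mu\mu)\leq\nu(3^{k_i}c_1)=\nu\bigl(\Tr_{K'(M_i)/K'}(\eta)\bigr).
\end{equation}

Expand the components $\delta_1,\delta_2,\delta_3$ of $\delta$ in this way, and among all their terms choose one, $\tau=c\mu$, of least value. Let $cy_i$ be the coefficient of $\mu$ in $\delta_i$, with $y_i=0$ if $\mu\notin M_i$. Then $\nu(y_i)\geq0$, $\nu(\delta_i/\tau-y_i)>0$, and the residues $\bar y_i$ are not all zero. Since $\tau^3\in K'$, we may apply \eqref{eq:trace} to $\delta_i^3/\tau^3-y_i^3$, and $\Tr(\delta^3)=0$ yields $\sum_i3^{k_i}\bar y_i^3=0$. So at least two of the $\bar y_i$ are nonzero. Hence $\mu$ lies in two of the sets $M_i$, that is, $\mu=1$. Now $\tau\in K'$, and $\Tr(\delta)=0$ yields $\sum_i3^{k_i}\bar y_i=0$ in the same way. Thus $g_{a,b}$ has a zero over an extension of $F_0(u)$ of degree prime to $3$. But this cubic form is irreducible over $F_0$, hence over $F_0(u)$, a contradiction.
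\end{proof}

\begin{remark}
Nguyen's auxiliary result \cite[Theorem~3.3]{Ngu17} amounts to solving \eqref{eq:main} for $k\equiv2\pmod 3$ and an arbitrary multiple $w$ of $3$. This is not needed above, but it takes only a few more lines. The parity of $w$ was used only in the last sentence of the proof of Theorem~\ref{thm:equation}, so we may assume that $k=2$ and $x=2$. Then $s=(2+y)/3$ is odd, and \eqref{eq:alpha beta} reads $\beta^3=1+3(s-1)^2$. The element $1+(s-1)\sqrt{-3}$ is prime to its conjugate, so it equals $\omega^j\pi^3$ with $\pi\in\Z[\omega]$, and reduction modulo $2$ gives $\omega^j=1$. The integer $T=\pi+\bar\pi$ satisfies $T(T^2-3\beta)=2$, which forces $\beta=1$ and $s=1$. So the only solution is $k=2$, $w=0$, $[x:y]=[2:1]$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main 2}}\label{sec:proof 2}
Here $F_0$ is finitely generated over $\Q$. We use the theorem of Evertse and van der Poorten-Schlickewei on unit equations (see \cite[Theorem~1.1]{ESS02}): for a finitely generated subgroup $G$ of $\C^*$, the equation $X_1+X_2+X_3=1$ has only finitely many solutions in $G^3$ without a vanishing subsum. Theorem~\ref{thm:main 2} is contained in the following statement, which is \cite[Theorem~2.3]{Ngu17}.

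\begin{theorem}\label{thm:precise 2}
If $(k_1-k_3,k_2-k_3)$ lies outside a finite set depending only on $F_0$, then \eqref{eq:star} holds for every finite extension $F'/F_n$ of degree prime to $3$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction}, we must show that $g_{a,b}$ has a zero in $\bP^1(F_0)$ for only finitely many $a>b>0$. By Corollary~\ref{cor:irreducible}, such a zero generates a cubic number field $L\subset F_0$. There are finitely many choices for $L$, because the algebraic numbers in $F_0$ form a number field.

Put $A=3^a$, $B=3^b$ and $D_\pm=(A\pm B)^2-1$. The discriminant of $g_{a,b}$ is $-27A^2B^2D_+D_-$. The integers $D_+$ and $D_-$ are prime to $6$ and differ by $4AB$, so they are coprime. Hence the square-free part of $D_+$ divides the discriminant of $L$. It follows that $\varepsilon=A+B+\sqrt{D_+}$ is a unit in one of finitely many real quadratic fields. The three terms on the left of
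\[
2A\varepsilon+2B\varepsilon-\varepsilon^2=1
\]
lie in the group generated by $2$, $3$ and the units of those fields. No subsum vanishes, since $\varepsilon$ is positive and irrational. So there are finitely many possibilities for $\varepsilon$, hence for $3^a+3^b=(\varepsilon+\varepsilon^{-1})/2$, and hence for $(a,b)$.
\end{proof}

\end{document}
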